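\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\bs}{\boldsymbol}
\newcommand{\glt}{\mathfrak{gl}_2}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Bethe algebra and local solutions]
{Bethe algebra and local solutions\\[3pt]
of differential equations of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mukhin, Tarasov and Varchenko. The
theorem identifies the Bethe algebra of the $\glt$ Gaudin model with the algebra
of functions on a scheme of second-order differential operators with polynomial
kernel, or equivalently on an intersection of Schubert cycles. It also
identifies the space of singular vectors with the regular and coregular
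representations of that algebra. The proof consists of Sklyanin's change of
variables, the Frobenius recursion at a regular singular point, and linear
algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The multiplicity of an irreducible $\glt$-module in a tensor product is also an
intersection number in a Grassmannian of planes. Mukhin, Tarasov and Varchenko
\cite{MTV1} showed that the equality of these numbers comes from an isomorphism
of algebras.

Fix distinct complex numbers $z_1,\dots,z_n$ and nonnegative integers
$m_1,\dots,m_n,l$ such that $2l\leq m$, where $m=m_1+\dots+m_n$. Let $L$ be the
tensor product of the irreducible $\glt$-modules with highest weights $(m_s,0)$,
and $W\subset L$ the space of singular vectors of weight $(m-l,l)$. These data
give three algebras. The Bethe algebra $A_L$ is generated by the Gaudin
Hamiltonians on $W$. The algebra $A_P$ consists of the functions on a scheme of
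Fuchsian operators of order two with polynomial kernel. The algebra $A_G$
consists of the functions on a scheme-theoretic intersection of Schubert cycles.
We prove the main result of \cite{MTV1}, see Theorem \ref{main}:

\medskip\noindent
{\it The algebras $A_L$, $A_P$, $A_G$ are isomorphic, and $W$ is isomorphic both
to their regular representation and to their coregular representation.}

\subsection{}
The proof in \cite{MTV1} treats Verma modules first. It relies on completeness
of the Bethe ansatz for generic $z_s$, on constancy of a dimension as the $z_s$
vary, on two earlier theorems about polynomial solutions of the universal
differential equation, and on Schubert calculus. The proof for
$\mathfrak{gl}_N$ in \cite{MTV2} uses generic completeness, Weyl modules and
graded characters. Karp and Purbhoo \cite{KP} approach the correspondence
through the symmetric group and the KP hierarchy.

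The work closest to ours is \cite{FFR} and \cite{R}. Feigin, Frenkel and
Rybnikov \cite{FFR} twist the Gaudin model by a principal nilpotent element.
They show that the tensor product is then cyclic, with annihilator generated by
the no-monodromy conditions on opers. Rybnikov \cite{R} deduces the same
statement for singular vectors in the untwisted model. These results hold for
every simple Lie algebra. They rest on the description of the center of the
affine algebra at the critical level and of its action on modules.

The argument below is limited to $\glt$, and needs none of these tools. We take
for granted only that the Gaudin Hamiltonians commute, the basic facts on
finite-dimensional $\glt$-modules, and the standard equations of Schubert
cycles. The points $z_s$ are never moved, and the equality $\dim A_G=\dim W$ is
obtained as a consequence.

\subsection{}
The idea is the following. After the nilpotent twist, Sklyanin's variables
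$y_1,\dots,y_n$ identify $L$ with the space of jets at the point
$(z_1,\dots,z_n)$, of order $m_s$ in $y_s$. In each variable these jets satisfy a
second-order equation whose coefficients are the Hamiltonians. The Frobenius
recursion expresses all Taylor coefficients through the constant term, so $L^*$
is cyclic. The resonant step of the same recursion gives a relation of degree
$m_s+1$ among the Hamiltonians. These $n$ relations define an algebra of dimension
at most $\prod_s(m_s+1)=\dim L$, so there are no other relations.

Several ingredients are borrowed. The change of variables, the separated
equations, and the description of the space of states by ideals in polynomial
rings go back to Sklyanin \cite{Sk}; see also \cite{Fr}. The twist and the
statement of Theorem \ref{thm B} come from \cite{FFR}. The way to remove the
twist in Theorem \ref{thm W} comes from \cite{R}. The comparison of $A_P$ and
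$A_G$ by Wronskians follows \cite{MTV1}. Our contribution is the proof of Theorem
\ref{thm B}, which yields cyclicity and all relations in one step, and its
combination with the dimension count of Theorem \ref{thm AP}.

\subsection{}
Section \ref{three} defines the algebras $A_L$, $A_P$, $A_G$. In Section
\ref{local} the Frobenius recursion produces an auxiliary algebra $A$. In Section
\ref{sov} we show that $W\cong A^*$, and in Section \ref{isos} that
$A\cong A_P\cong A_G$. Section \ref{sec main} contains the main theorem and a
formula for the eigenvectors. The Appendix is not needed for the main theorem. It
proves the result of \cite{MTV1} on Verma modules by the same method.

\section{Three algebras}
\label{three}

All algebras are commutative unital algebras over $\C$. Set
\[
\tilde l=m+1-l,\qquad Z(x)=\prod_{s=1}^n(x-z_s),\qquad
\mu(x)=\sum_{s=1}^n\frac{m_s}{x-z_s}\,.
\]
Note that $\tilde l>m/2\geq l$. Let $\C[\bs h]=\C[h_1,\dots,h_n]$. On the dual of
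a $\C[\bs h]$-module, the $h_s$ act by the transposed operators.

\subsection{Algebra $A_L$}
The tensor product of Verma modules with highest weights $(m_s,0)$ is
$M=\C[X_1,\dots,X_n]$, the $s$-th copy of $\glt$ acting by
\[
e^{(s)}_{21}=X_s,\qquad e^{(s)}_{22}=X_s\p_{X_s},\qquad
e^{(s)}_{11}=m_s-e^{(s)}_{22},\qquad e^{(s)}_{12}=e^{(s)}_{11}\,\p_{X_s}.
\]
We have $L=M/(X_1^{m_1+1},\dots,X_n^{m_n+1})$. Put $E_{ij}=\sum_s e^{(s)}_{ij}$.
Let $W_k$ be the kernel of $E_{12}$ on the homogeneous component of $L$ of degree
$k$. Then $W=W_l$, and $W_k=0$ for $2k>m$.

The Gaudin Hamiltonians \cite{G} are
\[
H_s=\sum_{r\ne s}\frac{m_sm_r-\Omega_{sr}}{z_s-z_r}\,,\qquad
\Omega_{sr}=\sum_{i,j=1}^2e^{(s)}_{ij}e^{(r)}_{ji}.
\]
They commute with each other and with the $E_{ij}$. We make $W$ a
$\C[\bs h]$-module by letting $h_s$ act as $H_s$. The {\it Bethe algebra} $A_L$
is the image of $\C[\bs h]$ in $\End W$.

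\subsubsection{}
Put $e_{ij}(x)=\sum_s e^{(s)}_{ij}/(x-z_s)$. Then
\begin{equation}\label{gen}
\sum_{s=1}^n\frac{H_s}{x-z_s}
=e_{11}(x)e_{22}(x)-e_{22}'(x)-e_{21}(x)e_{12}(x).
\end{equation}
Indeed, the residues agree, and the double poles on the right cancel because
$(e^{(s)}_{11}+1)e^{(s)}_{22}=e^{(s)}_{21}e^{(s)}_{12}$. Expansion at infinity
gives
\begin{equation}\label{sums}
\sum_s H_s=0,\qquad \sum_s z_sH_s=(E_{11}+1)E_{22}-E_{21}E_{12}.
\end{equation}

\subsubsection{}\label{shap}
The Shapovalov form on $L$ is the bilinear form for which the monomials are
orthogonal and $\prod_sX_s^{k_s}$ has square $\prod_s k_s!\,m_s!/(m_s-k_s)!$.
The operators $e^{(s)}_{ij}$ and $e^{(s)}_{ji}$ are adjoint, so the $H_s$ are
symmetric. The form is positive definite on real vectors, and $W$ is defined over
$\mathbb R$. Hence the form is nondegenerate on $W$, and $W\cong W^*$ as
$\C[\bs h]$-modules.

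\subsection{Algebra $A_P$}
Set
\[
\D=Z(x)\Bigl(\p_x^2-\mu(x)\,\p_x+\sum_{s=1}^n\frac{h_s}{x-z_s}\Bigr),\qquad
q_{-1}=\sum_sh_s,\qquad q_0=\sum_sz_sh_s-l\tilde l.
\]
The operator $\D$ acts on $N[x]$ for every $\C[\bs h]$-module $N$. If
$q_{-1}=q_0=0$, then
\begin{equation}\label{top}
\D\,x^k=(k-l)(k-\tilde l)\,x^{k+n-2}+\text{terms of lower degree}.
\end{equation}

A {\it normalized pair} over an algebra $R$ consists of monic polynomials
$p,\tilde p\in R[x]$ of degrees $l,\tilde l$, such that the coefficient of $x^l$
in $\tilde p$ is zero. Let $C_P$ be the affine scheme whose $R$-points are the
triples $(\bs h,p,\tilde p)$, where $\bs h\in R^n$, the pair $p,\tilde p$ is
normalized, and
\[
q_{-1}=q_0=0,\qquad \D p=\D\tilde p=0.
\]
Let $A_P$ be its algebra of functions.

\subsection{Algebra $A_G$}
Consider the Grassmannian of planes $V$ in the space of polynomials of degree at
most $d$, where $d\geq m+1$. Put
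\[
J_s=\C[x]/(x-z_s)^{m_s+1}.
\]
The Schubert cycle $C_{z_s}$ consists of the planes for which the map $V\to J_s$
is not injective. Its ideal is generated by the $2\times2$ minors of that map,
see \cite[Chapter II]{ACGH}. The planes spanned by normalized pairs form a
Schubert cell. It is an affine space, with the free coefficients of $p,\tilde p$
as coordinates, and it is open in its closure $C_\infty$. Let $A_G$ be the
algebra of functions on the scheme
\[
C_G=C_\infty\cap C_{z_1}\cap\dots\cap C_{z_n}.
\]

Call a normalized pair over $R$ {\it admissible} if, for every $s$, the elements
$p(z_s),\tilde p(z_s)$ generate the unit ideal. Write $\Wr(g,f)=g'f-gf'$. The
next lemma gives the presentation of $A_G$ used in \cite{MTV1}.

\subsubsection{}\label{lem G}
{\bf Lemma.} {\it The $R$-points of $C_G$ are the admissible normalized pairs
such that}
\begin{equation}\label{wr}
\Wr(\tilde p,p)=(\tilde l-l)\prod_{s=1}^n(x-z_s)^{m_s}.
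\end{equation}

\begin{proof}
The Wronskian of a plane $V\in C_{z_s}$ vanishes at $z_s$ to order at least
$m_s$, and to higher order if all of $V$ vanishes at $z_s$. The Wronskian of
$V\in C_\infty$ has degree at most $l+\tilde l-1=m$, and smaller degree outside
the cell. So $C_G$ lies in the admissible open subset of the cell.

Take an admissible pair over $R$ and fix $s$. Choose an $R$-linear combination
$f$ of $p,\tilde p$ with $f(z_s)=1$, and put $g=p(z_s)\tilde p-\tilde p(z_s)p$.
The pair $f,g$ differs from $p,\tilde p$ by a matrix of determinant one, and
$g(z_s)=0$. The minors therefore vanish if and only if $(x-z_s)^{m_s+1}$ divides
$g$. This holds if and only if $(x-z_s)^{m_s}$ divides
$\Wr(\tilde p,p)=f^2(g/f)'$. Since the Wronskian has leading term
$(\tilde l-l)x^m$, these conditions for all $s$ amount to \eqref{wr}.
\end{proof}

\section{Local solutions}
\label{local}

\subsection{Frobenius recursion}

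\subsubsection{}\label{frob}
{\bf Lemma.} {\it For each $s$ there are polynomials $U_s(x)\in\C[\bs h][x]$ and
$Q_s\in\C[\bs h]$ such that
\[
U_s(z_s)=1,\qquad Q_s=h_s^{m_s+1}+\text{terms of lower total degree},
\]
and the following holds. For every $\C[\bs h]$-module $N$, the operator $\D$
induces an operator on $N\otimes J_s$, whose kernel is}
\[
\{\,U_s(x)\,\nu\ \mid\ \nu\in N,\ Q_s\nu=0\,\}.
\]

\begin{proof}
Put $t=x-z_s$. Up to an invertible left factor in $\C[[t]]$, the operator $\D$
equals
\[
t\p_t^2-\Bigl(m_s+\sum_{i\geq0}\alpha_it^{i+1}\Bigr)\p_t+h_s
+\sum_{i\geq0}\beta_it^{i+1},
\]
where $\alpha_i\in\C$ and the $\beta_i$ are linear in $\bs h$. Apply this to
$\sum_iu_it^i$. The coefficient of $t^k$ in the result is
\begin{equation}\label{rec}
(k+1)(k-m_s)\,u_{k+1}+h_su_k-\sum_{i\leq k}i\alpha_{k-i}u_i
+\sum_{i<k}\beta_{k-1-i}u_i.
\end{equation}
For $k\leq m_s$ it involves only $u_0,\dots,u_{m_s}$, so $\D$ acts on
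$N\otimes J_s$. The vanishing of \eqref{rec} for all $k<m_s$ is equivalent to
equations $u_k=U_{s,k}u_0$, $k\leq m_s$. Here $U_{s,0}=1$ and, by induction,
$U_{s,k}\in\C[\bs h]$ is a nonzero multiple of $h_s^k$ plus terms of lower total
degree. For $k=m_s$ the expression \eqref{rec} then becomes a nonzero multiple of
$Q_su_0$, with $Q_s$ of the required form. Take
$U_s=\sum_{k\leq m_s}U_{s,k}t^k$.
\end{proof}

\subsection{Algebras $B$ and $A$}
Define
\[
B=\C[\bs h]/(Q_1,\dots,Q_n),\qquad A=B/(q_{-1},q_0).
\]
The monomials $\prod_sh_s^{k_s}$ with $k_s\leq m_s$ span $B$. Hence
\begin{equation}\label{dimB}
\dim B\leq\prod_s(m_s+1)=\dim L.
\end{equation}

\section{Separation of variables}
\label{sov}

\subsection{Twisted Hamiltonians}
Put $K_s=H_s-e^{(s)}_{12}$. These operators commute, since for $r\ne s$ we have
\[
[K_s,K_r]=\frac{[\,\Omega_{sr},\,e^{(s)}_{12}+e^{(r)}_{12}\,]}{z_s-z_r}=0.
\]
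We make $L$ a $\C[\bs h]$-module by letting $h_s$ act as $K_s$. (On $W$ we keep
the action by $H_s$.) Formula \eqref{gen} gives
\begin{equation}\label{genK}
\sum_{s=1}^n\frac{K_s}{x-z_s}=\mu(x)e_{22}(x)-e_{22}(x)^2-e_{22}'(x)
-\bigl(1+e_{21}(x)\bigr)e_{12}(x).
\end{equation}

\subsection{Change of variables}
Define an algebra homomorphism $M\to\C[y_1,\dots,y_n]$, $v\mapsto v^\sharp$, by
$X_s^\sharp=\prod_{j}(z_s-y_j)/Z'(z_s)$. Equivalently,
\begin{equation}\label{change}
1+\sum_{s=1}^n\frac{X_s^\sharp}{x-z_s}=\frac{(x-y_1)\cdots(x-y_n)}{Z(x)}\,.
\end{equation}

\subsubsection{}\label{skl}
{\bf Lemma} \cite{Sk}. {\it For $v\in M$ and $j=1,\dots,n$, we have}
\[
\bigl(\p_{y_j}^2-\mu(y_j)\,\p_{y_j}\bigr)v^\sharp
+\sum_{s=1}^n\frac{(K_sv)^\sharp}{y_j-z_s}=0.
\]

\begin{proof}
Since $\p_{y_j}X_s^\sharp=X_s^\sharp/(y_j-z_s)$, the chain rule gives
\[
\p_{y_j}v^\sharp=\bigl(e_{22}(x)v\bigr)^\sharp\big|_{x=y_j},\qquad
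\p^2_{y_j}v^\sharp
=\bigl(e_{22}(x)^2v+e_{22}'(x)v\bigr)^\sharp\big|_{x=y_j}.
\]
Apply \eqref{genK} to $v$, then apply $\sharp$, and put $x=y_j$. The last term
vanishes by \eqref{change}. The other terms give
$\mu(y_j)\p_{y_j}v^\sharp-\p^2_{y_j}v^\sharp$.
\end{proof}

\subsubsection{}\label{jets}
{\bf Lemma.} {\it The map $\sharp$ induces an isomorphism of $L$ onto}
\[
J=\C[y_1,\dots,y_n]\big/\bigl((y_1-z_1)^{m_1+1},\dots,(y_n-z_n)^{m_n+1}\bigr)
=J_1\otimes\dots\otimes J_n.
\]

\begin{proof}
With $t_s=y_s-z_s$ we have
$X_s^\sharp=-t_s\prod_{r\ne s}\bigl(1-t_r/(z_s-z_r)\bigr)$. So the map $L\to J$
is well defined. It sends $\prod_sX_s^{k_s}$ to $\pm\prod_st_s^{k_s}$ plus terms
of higher total degree, and is therefore bijective.
\end{proof}

\subsection{Isomorphism $B\to L^*$}
Let $\phi\in L^*$ be evaluation at $X_1=\dots=X_n=0$.

\subsubsection{}\label{thm B}
{\bf Theorem.} {\it The formula $b\mapsto b\phi$ defines an isomorphism of
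$\C[\bs h]$-modules $B\to L^*$.}

\begin{proof}
Define $\Phi\in L^*\otimes J$ by $\langle\Phi,v\rangle=v^\sharp$ for $v\in L$.
Its value at $\bs y=\bs z$ is $\phi$. By Lemma \ref{jets}, its Taylor
coefficients span $L^*$. By Lemma \ref{skl}, it is annihilated by the operator
$\D$ acting in any one of the variables $y_j$.

Lemma \ref{frob}, with $N=L^*\otimes\bigotimes_{r\ne j}J_r$, now gives
\[
\Phi=U_j(y_j)\,\Phi|_{y_j=z_j},\qquad Q_j\,\Phi|_{y_j=z_j}=0.
\]
Using this for all $j$, we obtain
\begin{equation}\label{fact}
\Phi=U_1(y_1)\cdots U_n(y_n)\,\phi,\qquad Q_1\phi=\dots=Q_n\phi=0.
\end{equation}
Thus the map $B\to L^*$ is well defined and surjective. By \eqref{dimB}, it is
bijective.
\end{proof}

\subsection{Isomorphism $A^*\to W$}
The transposed map is an isomorphism $L\to B^*$, $v\mapsto\eta_v$, where
$\eta_v(b)=\phi(bv)$. It identifies $A^*\subset B^*$ with the submodule
\[
\widehat W=\{\,v\in L\ \mid\ q_{-1}v=q_0v=0\,\}.
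\]

\subsubsection{}\label{thm W}
{\bf Theorem.} {\it Taking the component of degree $l$ is an isomorphism of
$\C[\bs h]$-modules $\widehat W\to W$. Hence $A^*\cong W$.}

\begin{proof}
By \eqref{sums}, the element $q_{-1}$ acts on $L$ as $-E_{12}$. Its kernel is
$\bigoplus_{2k\leq m}W_k$. For $v\in W_k$, formula \eqref{sums} also gives
\[
q_0v=-(k-l)(k-\tilde l)\,v-\sum_sz_se^{(s)}_{12}v.
\]
The last sum lies in $W_{k-1}$, since $e^{(s)}_{12}$ commutes with $E_{12}$. As
$\tilde l>m/2$, the scalar $(k-l)(k-\tilde l)$ vanishes only for $k=l$.

Solve the equation $q_0v=0$ in $\bigoplus_{2k\leq m} W_k$, starting from the top
degree. The components of degree greater than $l$ vanish. The component
$v_l\in W$ is arbitrary, and it determines the lower components uniquely. So
$v\mapsto v_l$ is a bijection $\widehat W\to W$. Finally, $H_s$ preserves degree
and $e^{(s)}_{12}$ lowers it, so $(K_sv)_l=H_sv_l$ for $v\in\widehat W$.
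\end{proof}

\section{Two more isomorphisms}
\label{isos}

\subsection{Isomorphism $A\to A_P$}

\subsubsection{}\label{lem P}
{\bf Lemma.} {\it Let $(\bs h,p,\tilde p)$ be an $R$-point of $C_P$. Then the
pair $p,\tilde p$ is admissible and satisfies \eqref{wr}, and $Q_s(\bs h)=0$ for
all $s$.}

\begin{proof}
The Wronskian $w=\Wr(\tilde p,p)$ satisfies $w'=\mu w$ and has leading term
$(\tilde l-l)x^m$. This gives \eqref{wr}. Let $I\subset R$ be the ideal generated
by $p(z_s)$ and $\tilde p(z_s)$. By Lemma \ref{frob}, we have $Q_sI=0$, and the
Taylor coefficients of $p,\tilde p$ at $z_s$ of order at most $m_s$ lie in $I$.
Hence the coefficient of $(x-z_s)^{m_s}$ in $w$ lies in $I$. By \eqref{wr} it is
a nonzero complex number. Therefore $I=R$ and $Q_s=0$.
\end{proof}

\subsubsection{}\label{thm AP}
{\bf Theorem.} {\it The assignment $h_s\mapsto h_s$ defines an isomorphism
$\psi:A\to A_P$.}

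\begin{proof}
The homomorphism $\psi$ exists by Lemma \ref{lem P}. Over any algebra in which
$q_{-1}=q_0=0$, formula \eqref{top} shows that a nonzero polynomial solution of
$\D u=0$ has degree $l$ or $\tilde l$. In particular,
\begin{equation}\label{uniq}
\text{a polynomial solution is determined by its coefficients of $x^l$ and
$x^{\tilde l}$.}
\end{equation}

We count the solutions over $A$. Put $a=\dim A$, which is finite by
\eqref{dimB}. For large $k$ consider the maps
\[
A[x]_{\leq k}\ \stackrel{\D}{\longrightarrow}\ A[x]_{\leq k+n-2}\
\longrightarrow\ \bigoplus_{s=1}^n\,(A\otimes J_s)/\D(A\otimes J_s),
\]
where the subscripts bound the degree. Their composition is zero, and the second
map is onto by the Chinese remainder theorem. By Lemma \ref{frob}, the kernel of
$\D$ on $A\otimes J_s$ has dimension $a$, and so does its cokernel. Hence the
kernel of the first map has dimension at least
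\[
(k+1)a-\bigl((k+n-1)a-na\bigr)=2a.
\]
By \eqref{uniq}, the coefficients of $x^l$ and $x^{\tilde l}$ identify this
kernel with $A^2$. The solutions corresponding to $(1,0)$ and $(0,1)$ form a
normalized pair over $A$.

This pair defines a homomorphism $A_P\to A$ which is left inverse to $\psi$. By
\eqref{uniq} over $A_P$, the map $\psi$ sends this pair to the tautological pair
on $C_P$. So $\psi$ is also onto.
\end{proof}

\subsection{Isomorphism $A_G\to A_P$}

\subsubsection{}\label{thm GP}
{\bf Theorem.} {\it The map $(\bs h,p,\tilde p)\mapsto(p,\tilde p)$ is an
isomorphism of schemes $C_P\to C_G$.}

\begin{proof}
The map is defined by Lemmas \ref{lem G} and \ref{lem P}. Let $(p,\tilde p)$ be
an $R$-point of $C_G$, and $w=\Wr(\tilde p,p)$. By \eqref{wr}, the element $w$ is
invertible in $R[x,Z^{-1}]$ and $w'=\mu w$. Therefore both polynomials satisfy
\[
u''-\mu u'+bu=0,\qquad b=(\tilde p''p'-\tilde p'p'')/w\in R[x,Z^{-1}].
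\]
No other $b$ has this property, because $p$ is monic. For each $s$, some
combination $f$ of $p,\tilde p$ has $f(z_s)=1$. So $b=(\mu f'-f'')/f$ has at most
a simple pole at $z_s$. At infinity $b=l\tilde l\,x^{-2}+O(x^{-3})$. Hence
$b=\sum_sh_s/(x-z_s)$ for a unique $\bs h\in R^n$, and $q_{-1}=q_0=0$. Thus the
map is bijective on $R$-points for every $R$.
\end{proof}

\section{Main theorem}
\label{sec main}

\subsection{Isomorphism $A_P\to A_L$}

\subsubsection{}\label{main}
{\bf Theorem.} {\it The elements $h_1,\dots,h_n$ generate $A_P$, and the
assignment $h_s\mapsto H_s|_W$ defines an isomorphism $A_P\to A_L$. Thus
$A_G\cong A_P\cong A_L$. There are linear isomorphisms
\[
\theta:A_P^*\to W,\qquad \zeta:A_P\to W,
\]
which identify the coregular and the regular representation of $A_P$ with the
action of $A_L$ on $W$.}

\begin{proof}
By Theorem \ref{thm AP}, the algebra $A_P$ is a quotient of $\C[\bs h]$. Theorems
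\ref{thm W} and \ref{thm AP} give an isomorphism of $\C[\bs h]$-modules
$\theta:A_P^*\to W$. Its transpose and the isomorphism $W\cong W^*$ of Section
\ref{shap} give $\zeta$. The annihilator of $W$ in $\C[\bs h]$ is therefore the
kernel of $\C[\bs h]\to A_P$, so $A_P\cong A_L$. Finally, $A_G\cong A_P$ by
Theorem \ref{thm GP}.
\end{proof}

This contains the isomorphism $A_G\cong A_L$ of \cite{MTV1} and the second and
third main theorems of that paper.

\subsection{Two corollaries}

\subsubsection{}
{\bf Corollary} \cite{EGSV}. {\it If $z_1,\dots,z_n$ are real, then $C_G$
consists of\/ $\dim W$ points of multiplicity one.}

\begin{proof}
By Section \ref{shap}, the $H_s$ are then real operators, symmetric for a
positive definite form. So $A_G\cong A_L$ has no nonzero nilpotent elements. Its
dimension is $\dim W$.
\end{proof}

The next corollary gives every eigenvector in closed form, even when $p$ vanishes
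at some $z_s$. Compare the construction by a limit in \cite{MTV3}.

\subsubsection{}
{\bf Corollary.} {\it Let $(\bs h,p,\tilde p)$ be a complex point of $C_P$. Take
a linear combination $u$ of $p,\tilde p$ which vanishes at none of the $z_s$. Let
$\tau_1,\dots,\tau_r$ be its roots, listed with multiplicity. Then
\[
\sum_{i_1<\dots<i_l}e_{21}(\tau_{i_1})\cdots e_{21}(\tau_{i_l})\cdot1\ \in\ L
\]
is a nonzero vector of $W$. It spans the joint eigenspace of $H_1,\dots,H_n$ in
$W$ with eigenvalues $h_1,\dots,h_n$.}

\begin{proof}
Such $u$ exists by admissibility. Evaluation at the given point is a character
$\eta$ of $A$, and it spans the corresponding eigenspace in $A^*$. Let
$v\in\widehat W$ be the vector with $\eta_v=\eta$. By \eqref{fact}, Lemma
\ref{frob} and \eqref{change}, we have in $J$
\[
v^\sharp=\eta\bigl(U_1(y_1)\cdots U_n(y_n)\bigr)
=\prod_{s=1}^n\frac{u(y_s)}{u(z_s)}
=\prod_{i=1}^r\Bigl(1+\sum_{s=1}^n\frac{X_s^\sharp}{\tau_i-z_s}\Bigr).
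\]
So $v=\prod_i(1+e_{21}(\tau_i))\cdot1$. Now apply Theorem \ref{thm W}.
\end{proof}

\section{Appendix. Verma modules}

\subsection{Algebras $A_M$ and $A_D$}
Now let $m_1,\dots,m_n$ be arbitrary complex numbers and $l$ a nonnegative
integer. Assume that $\tilde l\notin\{0,\dots,l-1\}$, which is the separating
condition of \cite{MTV1}.

Let $M_l\subset M$ be the component of degree $l$, and $W_M$ the kernel of
$E_{12}$ on $M_l$. Let $h_s$ act on $W_M$ as $H_s$, and let $A_M$ be the image of
$\C[\bs h]$ in $\End W_M$. Let $A_D$ be the algebra of functions on the scheme of
pairs $(\bs h,p)$, where $p$ is monic of degree $l$, $q_{-1}=q_0=0$ and $\D p=0$.
The following is the first main theorem of \cite{MTV1}.

\subsubsection{}
{\bf Theorem.} {\it The $\C[\bs h]$-modules $W_M$ and $A_D^*$ are isomorphic, and
$h_s\mapsto H_s$ defines an isomorphism $A_D\to A_M$.}

\begin{proof}
For $n=1$, both modules are $\C$ with $h_1=0$ if $l=0$, and are zero otherwise.
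Let $n\geq2$ and $R=\C[\bs h]/(q_{-1},q_0)$. By \eqref{sums}, $W_M$ is an
$R$-module.

By \eqref{top}, the equation $\D u=0$ expresses the coefficients of a solution of
degree at most $l$ recursively through its coefficient $\nu$ of $x^l$. So there
is a monic $p\in R[x]$ of degree $l$ such that every such solution, with
coefficients in any $R$-module, equals $p(x)\nu$. Moreover, $A_D$ is the quotient
of $R$ by the coefficients of $\D p$.

Define $v\mapsto v^\flat$ by $X_s^\flat=\prod_{j=1}^{n-1}(z_s-y_j)/Z'(z_s)$. The
$X_s^\flat$ form a basis of the span of $1$ and the elementary symmetric
polynomials in $y_1,\dots,y_{n-1}$. Hence $\flat$ identifies $M_l$ with the space
of symmetric polynomials of degree at most $l$ in each variable. We have
$\sum_sX_s^\flat/(y_j-z_s)=0$. So Lemma \ref{skl} holds, with the same proof, for
$\flat$ and $H_s$ in place of $\sharp$ and $K_s$.

Define $\Psi\in W_M^*[y_1,\dots,y_{n-1}]$ by $\langle\Psi,v\rangle=v^\flat$. Its
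coefficients span $W_M^*$, and it is annihilated by $\D$ in each variable. Hence
\[
\Psi=p(y_1)\cdots p(y_{n-1})\,\nu,\qquad (\D p)\,\nu=0,
\]
where $\nu$ is the coefficient of $(y_1\cdots y_{n-1})^l$. Thus $f\mapsto f\nu$
is a surjection $A_D\to W_M^*$.

To construct a left inverse, take the weight function of \cite{MTV1}, namely the
element $\omega\in M_l\otimes A_D$ with $\omega^\flat=p(y_1)\cdots p(y_{n-1})$.
As in that paper, consider
\[
Z(x)\sum_s\frac{(H_s\omega-h_s\omega)^\flat}{x-z_s}\,.
\]
This polynomial in $x$ has degree at most $n-2$. It vanishes at
$y_1,\dots,y_{n-1}$ by the $\flat$ version of Lemma \ref{skl}, so it is zero.
Hence $H_s\omega=h_s\omega$. Then \eqref{sums} and $q_0=0$ give
$E_{21}E_{12}\,\omega=0$. Since $E_{21}$ is injective on $M$, we get
$\omega\in W_M\otimes A_D$.

Contraction with $\omega$ is therefore a homomorphism of $\C[\bs h]$-modules
$W_M^*\to A_D$, and it sends $\nu$ to $1$. So $W_M^*\cong A_D$. Comparing
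annihilators in $\C[\bs h]$ gives $A_D\cong A_M$.
\end{proof}

\begin{thebibliography}{MTV3}

\bibitem[ACGH]{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
{\it Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[EGSV]{EGSV}
A.~Eremenko, A.~Gabrielov, M.~Shapiro, A.~Vainshtein,
{\it Rational functions and real Schubert calculus},
Proc. Amer. Math. Soc. {\bf 134} (2006), 949--957.

\bibitem[FFR]{FFR}
B.~Feigin, E.~Frenkel, L.~Rybnikov,
{\it Opers with irregular singularity and spectra of the shift of argument
subalgebra}, arXiv:0712.1183.

\bibitem[Fr]{Fr}
E.~Frenkel, {\it Affine algebras, Langlands duality and Bethe ansatz},
arXiv:q-alg/9506003.

\bibitem[G]{G}
M.~Gaudin, {\it Diagonalisation d'une classe d'Hamiltoniens de spin},
J. Physique {\bf 37} (1976), 1087--1098.

\bibitem[KP]{KP}
S.~Karp, K.~Purbhoo,
{\it Universal Pl\"ucker coordinates for the Wronski map and positivity in real
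Schubert calculus}, arXiv:2309.04645.

\bibitem[MTV1]{MTV1}
E.~Mukhin, V.~Tarasov, A.~Varchenko,
{\it Bethe algebra and algebra of functions on the space of differential
operators of order two with polynomial solutions}, arXiv:0705.4114.

\bibitem[MTV2]{MTV2}
E.~Mukhin, V.~Tarasov, A.~Varchenko,
{\it Schubert calculus and representations of general linear group},
arXiv:0711.4079.

\bibitem[MTV3]{MTV3}
E.~Mukhin, V.~Tarasov, A.~Varchenko,
{\it On separation of variables and completeness of the Bethe ansatz for quantum
$\mathfrak{gl}_N$ Gaudin model}, arXiv:0712.0981.

\bibitem[R]{R}
L.~Rybnikov, {\it A proof of the Gaudin Bethe Ansatz conjecture},
arXiv:1608.04625.

\bibitem[Sk]{Sk}
E.~Sklyanin, {\it Separation of variables in the Gaudin model},
Zap. Nauchn. Sem. LOMI {\bf 164} (1987), 151--169.

\end{thebibliography}

\end{document}
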